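\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{L}}
\newcommand{\GG}{\mathbb{G}_\Omega}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ka}{\overline{\kappa}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Smoothing Effects by Comparison for\\ Singular Nonlocal Diffusions\\ on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

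\begin{abstract}
We give a short proof of the $L^p-L^\infty$ smoothing effects, with and without weights, obtained by Bonforte, Ibarrondo and Ispizua for $\partial_t u=-\A u^m$, where $0<m<1$ and $\A$ is a sub-Markovian operator on a bounded domain. We compare a solution with the one issued from its truncation at a single level, and apply Chebyshev's inequality. All exponents, both weights, and both types of hypothesis on $\A$ (Green function bounds or Sobolev inequality) are covered by the same argument. It uses no Moser or De Giorgi iteration, no Kato or Stroock--Varopoulos inequality, and no time derivative of the solution. The weighted estimate comes out in a larger range of parameters.

By a separate argument we prove that nonnegative weak dual solutions are unique, so that the estimates hold for all of them, and not only for the minimal ones.
\end{abstract}

{\small\tableofcontents}

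\section{Introduction}

This paper is concerned with the boundedness of nonnegative solutions of
\begin{equation}\label{CDP}\tag{CDP}
\partial_t u=-\A u^m\quad\text{in }(0,\infty)\times\Omega,\qquad u(0,\cdot)=u_0\quad\text{in }\Omega .
\end{equation}
Here $0<m<1$, $\Omega\subset\RR^N$ is a bounded smooth domain, and $\A$ is a linear diffusion operator of order $2s<N$, with $s\in(0,1]$, whose definition includes a homogeneous Dirichlet condition. The Laplacian and the restricted, spectral and censored fractional Laplacians are the main examples.

At the centre of the theory built for \eqref{CDP} by Bonforte, Ibarrondo and Ispizua \cite{BII} is the smoothing effect
\[
\|u(t)\|_\infty\le\ka\,\frac{\|u_0\|_p^{2sp\vartheta_p}}{t^{N\vartheta_p}},\qquad p\ge1,\quad \vartheta_p=\frac1{2sp-N(1-m)}>0,
\]
together with its version for $L^p$ norms weighted by the first eigenfunction, \cite[Theorems 2.6 and 2.8]{BII}. Our purpose is to prove these two theorems in a simpler way.

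\medskip\noindent\textbf{The known proofs.} For the history of such estimates when $\A=-\Delta$ we refer to \cite{Vaz,BF}. In the nonlocal setting, two proofs are given in \cite{BII}.

\noindent\textit{Moser iteration.} Following de Pablo, Quir\'os, Rodr\'iguez and V\'azquez \cite{DPQRV}, one differentiates $\|u(t)\|_q$, applies the Stroock--Varopoulos and Gagliardo--Nirenberg inequalities, and iterates along $q=2^jp$. This gives the unweighted estimate.

\noindent\textit{The Green function method.} This was introduced for $m>1$ by Bonforte and V\'azquez \cite{BV1,BV2}, see also \cite{BE}. For $m<1$ one tests the equation with $u^{p-1}$ times the Green function and uses Kato's inequality and time monotonicity. The resulting integral is split and estimated by H\"older's and Young's inequalities with auxiliary exponents, and an iteration lemma of De Giorgi closes the estimate. Without Kato's inequality the argument is limited to $p<N/2s$ in the unweighted case. This method, later carried over to manifolds in \cite{BBG}, is the simplest we know of and the closest to ours. We take from it the joint use of the dual equation and of the B\'enilan--Crandall monotonicity \cite{BC}.

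\medskip\noindent\textbf{A proof by comparison.} Let $G=\A^{-1}$. The solution with datum $\min\{u(\tau),k\}$ at time $\tau$ stays below both $u$ and $k$. Subtracting the two dual equations gives at once
\[
\int_\tau^t(u^m-k^m)_+\rd\sigma\le G\big[(u(\tau)-k)_+\big].
\]
Take $\tau=t/2$, and let $k$ be a small multiple of $\|u(t)\|_\infty$. By time monotonicity, the supremum of the left-hand side is at least $tk^m/2$. The right-hand side is the potential of a function which vanishes outside $\{u(\tau)>k\}$, and this set is small by Chebyshev's inequality. These two observations give the smoothing effect. The only quantitative information needed on $\A$ is a bound for the potential of a set in terms of its measure. Since the equation is never multiplied by a function of $u$, no theory of strong solutions is required.

\medskip\noindent\textbf{Minimal and general solutions.} The theorems of \cite{BII} are stated for all nonnegative weak dual solutions. Their proofs approximate the datum from below, and hence concern the minimal solution; whether there are others is left open there, in the remark after Theorem 2.4. To obtain the statements in full, we prove uniqueness in Section \ref{sec.uniq}. \emph{A reader interested only in minimal solutions can skip that section.} On $\RR^N$, uniqueness of very weak solutions of the fractional fast diffusion equation is studied in \cite{RC} and, along the lines of \cite{HP}, in \cite{BdPQ}, where it is also used to extend smoothing effects beyond minimal solutions. Our argument is different and does not rely on those papers.

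\medskip\noindent\textbf{What is borrowed.} Apart from textbook facts, we quote two existence theorems, by Brezis--Strauss \cite{BS} and Crandall--Liggett \cite{CL}. They are stated in the Appendix, and neither contains any gain of integrability. Several devices below are classical. Truncation at a level goes back to De Giorgi and Stampacchia, and Lemma \ref{lem.sets}(iii) is the linear estimate of \cite{St}. Absorption through a time-weighted supremum is familiar from extrapolation for semigroups, cf.\ \cite{CH}. The use of potentials to prove uniqueness goes back to Pierre \cite{P}, and Lemma \ref{lem.obstacle} rests on the Lewy--Stampacchia inequality \cite{LS} for the obstacle problem.

\section{Preliminaries and main results}

\subsection{Main assumptions}

\noindent\textbf{Assumptions on $\A$.} Throughout the paper we work in the setting of \cite{BII}. The linear operator $\A$ is densely defined in $L^1(\Omega)$, and
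\begin{itemize}[leftmargin=35pt]\itemsep0pt
\item[(A1)] $\A$ is $m$-accretive in $L^1(\Omega)$;
\item[(A2)] $0\le f\le1$ implies $0\le e^{-t\A}f\le1$.
\end{itemize}
It has a bounded inverse $G=\A^{-1}$ on $L^1(\Omega)$, with kernel $\GG\ge0$. The expression $\int_\Omega f\,Gg\dx$ is the scalar product of the space $H^*(\Omega)$ of \cite{BII}; thus, as in the proofs given there, $\GG$ is symmetric and $\int_\Omega f\,Gf\dx\ge0$ for bounded $f$. The first eigenfunction $\Phi_1$ is positive and bounded, and $G\Phi_1=\lambda_1^{-1}\Phi_1$.

We write $L^p_{\Phi_1}=L^p(\Omega,\Phi_1\dx)$ and $X=L^1_{\Phi_1}$. By symmetry, $G$ is bounded on $L^\infty(\Omega)$ and on $X$, and
\begin{equation}\label{eq.eigen}
\int_\Omega (Gf)\,\Phi_1\dx=\frac1{\lambda_1}\int_\Omega f\,\Phi_1\dx\qquad\text{for all }f\in X.
\end{equation}

\noindent\textbf{Quantitative assumptions.} Each smoothing effect requires one more hypothesis. We use $\wedge$ and $\vee$ for minimum and maximum, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The hypotheses on the kernel, where $c_0,c_1>0$ and $\gamma\in(0,1]$, are
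\begin{gather}
\GG(x,y)\le c_1|x-y|^{2s-N},\label{K1}\tag{K1}\\
c_0\,\delta(x)^\gamma\delta(y)^\gamma\le\GG(x,y)\le\frac{c_1}{|x-y|^{N-2s}}
\Big(\frac{\delta(x)^\gamma}{|x-y|^\gamma}\wedge1\Big)\Big(\frac{\delta(y)^\gamma}{|x-y|^\gamma}\wedge1\Big).\label{K2}\tag{K2}
\end{gather}
Let $\mathcal E$ be the Dirichlet form of $\A$, with domain $H(\Omega)$. The hypothesis called (M1) in \cite{BII} combines a Stroock--Varopoulos inequality with the Sobolev inequality
\begin{equation}\label{S}\tag{S}
\|f\|_{2^*}^2\le\mathcal S^2\,\mathcal E(f,f)\quad\text{for all }f\in H(\Omega),\qquad 2^*=\frac{2N}{N-2s}.
\end{equation}
Of the two, we shall only need \eqref{S}.

\subsection{The dual formulation. Weak dual solutions}

\begin{definition}[Weak dual solutions, \cite{BV1,BII}]
A nonnegative \emph{weak dual solution} (WDS) of \eqref{CDP} on $[0,T)$ is a function $0\le u\in C([0,T):X)$ such that $u(0)=u_0$, $u^m\in L^1((0,T):X)$, and
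\[
\int_0^T\!\!\int_\Omega Gu\;\partial_t\psi\dx\rd t=\int_0^T\!\!\int_\Omega u^m\psi\dx\rd t
\qquad\text{whenever }\psi/\Phi_1\in C^1_c((0,T):L^\infty(\Omega)).
\]
It is \emph{global} if this holds for every $T>0$.
\end{definition}

The map $f\mapsto f^m$ is continuous on nonnegative functions of $X$, since $\|f^m-g^m\|_X\le\|\Phi_1\|_1^{1-m}\|f-g\|_X^m$. Hence the weak formulation says that $Gu\in C^1([0,T):X)$, with derivative $-u^m$. Equivalently,
\begin{equation}\label{eq.dual}
Gu(t)+\int_\tau^tu^m(\sigma)\rd\sigma=Gu(\tau)\qquad\text{for all }0\le\tau\le t<T.
\end{equation}
This is the only form of the equation that we use.

\begin{theorem}[Existence and uniqueness]\label{thm.wp}
For every $0\le u_0\in X$ there is a global nonnegative WDS $u$, which is the nondecreasing limit of the semigroup solutions with data $u_0\wedge(n\Phi_1)^{1/m}$. Every nonnegative WDS on an interval $[0,T)$ with datum $u_0$ coincides with $u$. If $v$ is the solution with datum $0\le v_0\in X$, then for all $t,h>0$
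\begin{equation}\label{eq.contr}
\|(u(t)-v(t))_\pm\|_X\le\|(u_0-v_0)_\pm\|_X,\qquad
\frac{\|u(t+h)-u(t)\|_X}{h}\le\frac{2\|u_0\|_X}{(1-m)t}.
\end{equation}
\end{theorem}

Within the class of minimal solutions, this is \cite[Theorem 2.4]{BII}.

\subsection{Smoothing effects}

In the next two statements $0<m<1$, $N>2s$, $u$ is any nonnegative WDS, and $t>t_0\ge0$. The constant $\ka$ depends only on $N,m,s,p$ and on the data in the hypothesis on $\A$: namely $c_1$ for \eqref{K1}, $\mathcal S$ for \eqref{S}, and $c_0,c_1,\gamma,\Omega,\Phi_1$ for \eqref{K2}.

\begin{theorem}[$L^p-L^\infty$ smoothing]\label{thm.Lp}
Assume \eqref{K1} or \eqref{S}. Let $u_0\in L^p(\Omega)$, with $p\ge1$ and $p>p_c:=N(1-m)/2s$. Then
\[
\|u(t)\|_\infty\le\ka\,\frac{\|u(t_0)\|_p^{2sp\vartheta_p}}{(t-t_0)^{N\vartheta_p}},\qquad\vartheta_p=\frac1{2sp-N(1-m)}.
\]
\end{theorem}

\begin{theorem}[$L^p_{\Phi_1}-L^\infty$ smoothing]\label{thm.weight}
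Assume \eqref{K2}, and let $u_0\in L^p_{\Phi_1}$ with $p\ge1$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item If $2s>\gamma$ and $p>p_{c,\gamma}:=N(1-m)/(2s-\gamma)$, then
\[
\|u(t)\|_\infty\le\ka\,\frac{\|u(t_0)\|_{L^p_{\Phi_1}}^{(2s-\gamma)p\vartheta_{p,\gamma}}}{(t-t_0)^{N\vartheta_{p,\gamma}}},\qquad
\vartheta_{p,\gamma}=\frac1{(2s-\gamma)p-N(1-m)}.
\]
\item For any $\gamma\in(0,1]$, if $p>(N+\gamma)(1-m)/2s$, then
\[
\|u(t)\|_\infty\le\ka\,\frac{\|u(t_0)\|_{L^p_{\Phi_1}}^{2sp\eta}}{(t-t_0)^{(N+\gamma)\eta}},\qquad
\eta=\frac1{2sp-(N+\gamma)(1-m)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Theorems \ref{thm.Lp} and \ref{thm.weight}(i) are Theorems 2.6 and 2.8 of \cite{BII}, with the same ranges of $p$. Indeed, $p_c<1$ exactly when $m>m_c=(N-2s)/N$, and $p_{c,\gamma}<1$ exactly when $m>m_{c,\gamma}=(N+\gamma-2s)/N$.

\noindent(ii) Theorem \ref{thm.weight}(ii) lowers the threshold for $p$ and removes the condition $2s>\gamma$. The effective dimension $N+\gamma$ is known from the heat equation \cite{FSW} and from the case $m>1$ \cite{BV1,BV2}. For $\A=-\Delta$ and $p=1$ the condition becomes $1/m<(N+1)/(N-1)$, the exponent of Brezis and Turner \cite{BT}. We claim no priority for this threshold.\footnote{We have a recollection of weighted estimates with this threshold for $\A=-\Delta$ in work of Jiang, Wang and Xiong, but have not been able to confirm the reference.}
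\end{remark}

All these estimates are instances of a single one.

\begin{theorem}[Potentials of sets and smoothing]\label{thm.main}
Let $\mu$ be either $\dx$ or $\Phi_1\dx$. Suppose that there are $a,K>0$ such that
\begin{equation}\label{P}\tag{P$_a$}
\|G\one_E\|_\infty\le K\mu(E)^a\qquad\text{for every measurable }E\subset\Omega.
\end{equation}
Let $p\ge1$ and $ap>1-m$. Then every nonnegative WDS satisfies, for all $t>t_0\ge0$,
\begin{equation}\label{eq.main}
\|u(t)\|_\infty\le\kappa_0\left(\frac{K\,\|u(t_0)\|_{L^p(\mu)}^{ap}}{t-t_0}\right)^{\theta},\qquad\theta=\frac1{ap-(1-m)},
\end{equation}
where $\kappa_0=(2^\theta/c)^{1+\theta}$ and $c=2^{-\frac1{m(1-m)}}$.
\end{theorem}

\section{Smoothing effects. Comparison VS iteration}\label{sec.smooth}

\subsection{A pointwise estimate for bounded solutions}

We start from the standard properties of the $L^1$ semigroup, cf.\ \cite{BC,CP}. Their derivation is recalled in the Appendix.

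\begin{proposition}[Semigroup solutions]\label{prop.sg}
There is a semigroup $(S_t)_{t\ge0}$ on the nonnegative functions of $L^\infty(\Omega)$ such that $u(t)=S_tf$ is a global WDS with datum $f$, and:
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]\itemsep0pt
\item $f\le g$ implies $S_tf\le S_tg$, and $\|S_tf\|_p\le\|f\|_p$ for $1\le p\le\infty$;
\item $u(\sigma)\ge(\sigma/t)^{\frac1{1-m}}\,u(t)$ for $0<\sigma\le t$;
\item $f^m\le C\Phi_1$ implies $(S_tf)^m\le C\Phi_1$.
\end{enumerate}
\end{proposition}

Property (c) is needed only for uniqueness. The next lemma takes the place of Kato's inequality.

\begin{lemma}[Truncated pointwise estimate]\label{lem.trunc}
Let $u(t)=S_tu_0$ with $0\le u_0\in L^\infty(\Omega)$. For all $k\ge0$ and $0\le\tau\le t$,
\begin{equation}\label{eq.trunc}
G\big[(u(t)-k)_+\big]+\int_\tau^t(u^m(\sigma)-k^m)_+\rd\sigma\le G\big[(u(\tau)-k)_+\big]\qquad\text{a.e.\ in }\Omega.
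\end{equation}
Consequently $\|u(t)\|_{L^p_{\Phi_1}}\le\|u(\tau)\|_{L^p_{\Phi_1}}$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Let $v(\sigma)=S_{\sigma-\tau}(u(\tau)\wedge k)$ for $\sigma\ge\tau$. Subtracting the identities \eqref{eq.dual} for $u$ and $v$, we get
\[
G[u(t)-v(t)]+\int_\tau^t(u^m-v^m)\rd\sigma=G\big[(u(\tau)-k)_+\big].
\]
By (a) we have $v\le u\wedge k$. Thus $u-v\ge(u-k)_+$ and $u^m-v^m\ge(u^m-k^m)_+$, which gives \eqref{eq.trunc}.

Integrating \eqref{eq.trunc} against $\Phi_1$ and using \eqref{eq.eigen}, we see that $\int_\Omega(u(t)-k)_+\Phi_1\dx$ is nonincreasing in $t$. For $p=1$ take $k=0$. For $p>1$ integrate in $k$, using $r^p=p(p-1)\int_0^\infty(r-k)_+k^{p-2}\rd k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

Since $u(t_0+\cdot)$ is a WDS with datum $u(t_0)$, we may take $t_0=0$, and we may suppose that $A:=\|u_0\|_{L^p(\mu)}<\infty$. In the first two steps $u_0$ is bounded and $u(t)=S_tu_0$. We write $M(t)=\|u(t)\|_\infty$.

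\step{1}{Choice of the level.} Fix $t>0$ with $M(t)>0$, and let $k=cM(t)$. By (b), for $\sigma\in[t/2,t]$ we have $u^m(\sigma)\ge2^{-\frac m{1-m}}u^m(t)=2c^mu^m(t)$. Hence \eqref{eq.trunc} with $\tau=t/2$ gives
\[
\frac t2\big(2c^mu^m(t)-k^m\big)\le M(t/2)\,G\one_E,\qquad\text{where }E=\{u(t/2)>k\}.
\]
The essential supremum of the left-hand side is $tk^m/2$. The $L^p(\mu)$ norm of $u$ does not increase, by (a) or by Lemma \ref{lem.trunc}, so that $\mu(E)\le(A/k)^p$. Now \eqref{P} yields $tk^m/2\le K M(t/2)(A/k)^{ap}$. As $m+ap=1+1/\theta$, this reads
\begin{equation}\label{eq.onestep}
\big(cM(t)\big)^{1+\frac1\theta}\le\frac{2KA^{ap}}{t}\,M(t/2),
\end{equation}
which is also true when $M(t)=0$.

\step{2}{Absorption.} Given $T>0$, let $Q=\sup_{0<t\le T}t^\theta M(t)$, which is finite because $u$ is bounded. Multiplying \eqref{eq.onestep} by $t^{1+\theta}$ and taking the supremum, we obtain
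\[
(cQ)^{1+\frac1\theta}\le2^{1+\theta}KA^{ap}\,Q,\qquad\text{that is,}\qquad Q\le\kappa_0\,(KA^{ap})^\theta .
\]
This is \eqref{eq.main}.

\step{3}{General solutions.} The bound passes to nondecreasing limits of semigroup solutions with bounded data $0\le u_{0,n}\le u_0$, hence to the minimal solution. By Theorem \ref{thm.wp}, whose proof does not use smoothing effects, every nonnegative WDS is such a limit.\qed

\subsection{Potentials of sets. Proof of Theorems \ref{thm.Lp} and \ref{thm.weight}}

It remains to check the linear condition \eqref{P}.

\begin{lemma}\label{lem.sets}
Condition \eqref{P} holds in each of the following cases:
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]\itemsep0pt
\item under \eqref{K1}, with $\mu=\dx$ and $a=2s/N$;
\item under \eqref{K2}, with $\mu=\Phi_1\dx$ and any $0<a\le2s/(N+\gamma)$;
\item under \eqref{S}, with $\mu=\dx$ and $a=2s/N$.
\end{enumerate}
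\end{lemma}

\begin{proof}
We may assume $|E|>0$.

(i) and (ii). Put $(\rho,d)=(1,N)$ in the first case and $(\rho,d)=(\Phi_1,N+\gamma)$ in the second. The lower bound in \eqref{K2} gives $\Phi_1=\lambda_1G\Phi_1\ge\lambda_1c_0\big(\int_\Omega\delta^\gamma\Phi_1\dx\big)\delta^\gamma$. So in both cases we have \eqref{K1} and also $\GG(x,y)\le C\rho(y)|x-y|^{2s-d}$. Using the former bound in $B_R(x)$ and the latter outside,
\[
G\one_E(x)\le CR^{2s}+CR^{2s-d}\mu(E).
\]
The choice $R=\mu(E)^{1/d}$ gives \eqref{P} with $a=2s/d$. Smaller exponents follow from $\mu(E)\le\mu(\Omega)$.

(iii) Let $\psi=G\one_E$ and $\psi_k=(\psi-k)_+$ for $k\ge0$. These functions belong to $H(\Omega)$. By (A2) we have $(I-e^{-t\A})(\psi\wedge k)\ge0$ on $\{\psi_k>0\}$. Multiplying by $\psi_k/t$, integrating and letting $t\to0$, we get $\mathcal E(\psi\wedge k,\psi_k)\ge0$. Therefore
\begin{equation}\label{eq.stamp}
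\mathcal S^{-2}\|\psi_k\|_{2^*}^2\le\mathcal E(\psi_k,\psi_k)\le\mathcal E(\psi,\psi_k)=\int_E\psi_k\dx=:y(k).
\end{equation}
Let $E_k=E\cap\{\psi>k\}$. H\"older's inequality gives $y(k)^2\le\|\psi_k\|_{2^*}^2|E_k|^{1+a}$, hence $y(k)\le\mathcal S^2|E_k|^{1+a}$. Moreover $y$ is Lipschitz, with $y'=-|E_k|$ a.e. Thus $Y=(y/\mathcal S^2)^{a/(1+a)}$ satisfies $Y(0)\le|E|^a$, and $Y'\le-\frac a{1+a}\mathcal S^{-2}$ a.e.\ as long as $Y>0$. It follows that $y(k)=0$ for $k=\frac{1+a}a\mathcal S^2|E|^a$. For this $k$, \eqref{eq.stamp} shows that $\psi\le k$ a.e.\ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.Lp} and \ref{thm.weight}]
Apply Theorem \ref{thm.main} with the following choices:
\[
\begin{array}{llll}
\text{Theorem \ref{thm.Lp}:}&\mu=\dx,&a=2s/N,&\theta=N\vartheta_p;\\
\text{Theorem \ref{thm.weight}(i):}&\mu=\Phi_1\dx,&a=(2s-\gamma)/N,&\theta=N\vartheta_{p,\gamma};\\
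\text{Theorem \ref{thm.weight}(ii):}&\mu=\Phi_1\dx,&a=2s/(N+\gamma),&\theta=(N+\gamma)\eta.
\end{array}
\]
They are allowed by Lemma \ref{lem.sets}, the second one because $2sN-(2s-\gamma)(N+\gamma)=\gamma(N+\gamma-2s)>0$. In each case $ap>1-m$ is the stated condition on $p$.
\end{proof}

\begin{remark}[$H^*-L^\infty$ smoothing]
Theorem 2.7 of \cite{BII} follows as well, without energy estimates. By Theorem \ref{thm.wp}, property (b) holds for every nonnegative WDS. Inserted in \eqref{eq.dual}, it gives $(1-m)\,t\,u^m(t)\le Gu_0$. Since also $Gu(t)\le Gu_0$,
\[
(1-m)\,t\,\|u(t)\|_{1+m}^{1+m}\le\int_\Omega u(t)\,Gu_0\dx=\int_\Omega u_0\,Gu(t)\dx\le\|u_0\|_{H^*}^2 .
\]
If $m>\frac{N-2s}{N+2s}$, then $1+m>p_c$. Under \eqref{K1} or \eqref{S}, Theorem \ref{thm.Lp} on $[t/2,t]$ then yields $\|u(t)\|_\infty\le\ka\,\|u_0\|_{H^*}^{4s\vartheta_{1+m}}\,t^{-(N+2s)\vartheta_{1+m}}$.
\end{remark}

\section{Existence and uniqueness}\label{sec.uniq}

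None of \eqref{K1}, \eqref{K2}, \eqref{S} is used in this section. If $u$ and $v$ are solutions, the potential $G(u-v)$ has time derivative $v^m-u^m$, so it can increase only where $u<v$. We shall measure its positive part with a functional whose growth is controlled by what happens where $u>v$.

\subsection{Comparison of potentials}

Let $\mathcal C$ be the cone of measurable functions $g$ such that $0\le g\le C\Phi_1$ for some $C$. For $z\in X$ and $g\in\mathcal C$ we define
\[
J(z,g)=2\int_\Omega g\,Gz\dx-\int_\Omega g\,Gg\dx,\qquad e(z)=\sup_{g\in\mathcal C}J(z,g)\in[0,\infty].
\]
Then $e(z)=0$ if and only if $Gz\le0$. One implication is clear; for the other, replace $g$ by $\varepsilon g$ and let $\varepsilon\to0$.

\begin{lemma}\label{lem.obstacle}
The supremum defining $e(z)$ can be restricted to $g\le z_+$. Consequently,
\begin{equation}\label{eq.e}
e(z)\le e(\tilde z)+2\int_\Omega z_+\,(Gz-G\tilde z)_+\dx\qquad\text{for all }z,\tilde z\in X.
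\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $z$ is bounded and $z_+\in\mathcal C$. We apply Theorem \ref{thm.BS} to the graph with domain $[0,\infty)$ given by $\beta(0)=(-\infty,0]$ and $\beta(r)=\{0\}$ for $r>0$. Put $g=-T_\beta(-z)$. The corresponding solution is $\zeta=Gg-Gz$, and $-g\in\beta(\zeta)$ means
\[
g\ge0,\qquad Gg\ge Gz,\qquad g\,(Gg-Gz)=0.
\]
For the datum $-z_+\le-z$ the solution is $\zeta=0$, so $T_\beta(-z_+)=-z_+$. As $T_\beta$ preserves order, $g\le z_+$. Using $\int_\Omega(g-h)\,G(g-h)\dx\ge0$, we find for every $h\in\mathcal C$
\[
J(z,h)\le2\int_\Omega h\,Gg\dx-\int_\Omega h\,Gh\dx\le\int_\Omega g\,Gg\dx=J(z,g).
\]

For general $z\in X$, choose $j_n\ge n$ with $\|(z_--j_n)_+\|_X\le n^{-2}$, and set $z_n=(z_+\wedge n\Phi_1)-(z_-\wedge j_n)$. Then $z_n\to z$ in $X$ and $z_n-z\le(z_--j_n)_+$. Let $g_n\le z_+\wedge n\Phi_1$ be the maximizer just found for $z_n$. By \eqref{eq.eigen}, for every $h\in\mathcal C$,
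\[
J(z_n,h)\le J(z_n,g_n)=J(z,g_n)+2\int_\Omega g_n\,G(z_n-z)\dx\le J(z,g_n)+\frac2{\lambda_1n}.
\]
Letting $n\to\infty$ proves the first assertion. Inequality \eqref{eq.e} then follows from the identity $J(z,g)=J(\tilde z,g)+2\int_\Omega g\,(Gz-G\tilde z)\dx$.
\end{proof}

\begin{proposition}[Comparison of potentials]\label{prop.pot}
Let $u,v$ be nonnegative WDS on $[0,T)$. Suppose that, for some constant $C$, either $u^m\le C\Phi_1$ for all times or $v^m\le C\Phi_1$ for all times. Then
\[
G[u(t)-v(t)]\le G\big[(u_0-v_0)_+\big]\qquad\text{for all }0\le t<T.
\]
\end{proposition}

\begin{proof}
Fix $0<t_1<T$ and set
\[
z(t)=u(t)-v(t)-(u_0-v_0)_+,\qquad \varphi=(u-v)_+,\qquad \xi=(v^m-u^m)_+ .
\]
We have $z_+\le\varphi$, and $Gz(t)-Gz(\tau)\le\int_\tau^t\xi(\sigma)\rd\sigma$ by \eqref{eq.dual}. So \eqref{eq.e} gives, for $0\le\tau\le t\le t_1$,
\begin{equation}\label{eq.incr}
e(z(t))\le e(z(\tau))+2\int_\tau^tF(t,\sigma)\rd\sigma,\qquad F(t,\sigma):=\int_\Omega\varphi(t)\,\xi(\sigma)\dx .
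\end{equation}
At equal times the product $\varphi\,\xi$ vanishes. If $v^m\le C\Phi_1$, then $\xi\le C\Phi_1$ and
\[
F(t,\sigma)=\int_\Omega\big(\varphi(t)-\varphi(\sigma)\big)\xi(\sigma)\dx\le C\|\varphi(t)-\varphi(\sigma)\|_X .
\]
If $u^m\le C\Phi_1$, then $\varphi\le u\le C'\Phi_1$, because $m<1$ and $\Phi_1$ is bounded, and
\[
F(t,\sigma)=\int_\Omega\varphi(t)\big(\xi(\sigma)-\xi(t)\big)\dx\le C'\|\xi(t)-\xi(\sigma)\|_X .
\]
Both $\varphi$ and $\xi$ are uniformly continuous from $[0,t_1]$ to $X$. In either case, therefore, $F(t,\sigma)\le\omega(t-\sigma)$, with $\omega$ nondecreasing and $\omega(0^+)=0$. Since $z(0)\le0$, we have $e(z(0))=0$. Applying \eqref{eq.incr} on $n$ consecutive intervals of length $t_1/n$, we get $e(z(t_1))\le2t_1\,\omega(t_1/n)$ for every $n$. Hence $e(z(t_1))=0$, that is, $Gz(t_1)\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.wp}}

If $u\ge v$ are two ordered nonnegative WDS, then \eqref{eq.dual} and \eqref{eq.eigen} give
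\begin{equation}\label{eq.ordered}
\|u(t)-v(t)\|_X\le\|u_0-v_0\|_X .
\end{equation}

\step{1}{Existence.} Let $u_{0,n}=u_0\wedge(n\Phi_1)^{1/m}$ and $u_n(t)=S_tu_{0,n}$. The data increase to $u_0$ and converge in $X$. By (a) and \eqref{eq.ordered}, the sequence $u_n$ is nondecreasing and converges in $X$, uniformly in $t\ge0$. Its limit $u$ is continuous and satisfies \eqref{eq.dual}, so it is a global WDS with datum $u_0$. By construction, it is a nondecreasing function of $u_0$.

\step{2}{Uniqueness.} Let $w$ be any nonnegative WDS with datum $u_0$. By (c) we have $u_n^m\le n\Phi_1$. Proposition \ref{prop.pot} thus applies to the pairs $(u_n,w)$ and $(w,u_n)$, and gives
\[
0\le G[w(t)-u_n(t)]\le G[u_0-u_{0,n}].
\]
In the limit, $Gw(t)=Gu(t)$ for all $t$. By \eqref{eq.dual}, $\int_0^tw^m\rd\sigma=\int_0^tu^m\rd\sigma$ for all $t$. The integrands are continuous in $X$, so $w=u$.

\step{3}{The estimates \eqref{eq.contr}.} Let $\bar u$ be the solution with datum $u_0\vee v_0$. Then $(u-v)_+\le\bar u-v$, and \eqref{eq.ordered} for the pair $\bar u\ge v$ gives the first estimate for positive parts. For negative parts, exchange $u$ and $v$. Next, let $\ell=(1+h/t)^{-1/(1-m)}$. The function $\sigma\mapsto\ell\,u(\ell^{m-1}\sigma)$ satisfies \eqref{eq.dual}, so it is the solution with datum $\ell u_0$, and its value at time $t$ is $\ell u(t+h)$. Hence
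\[
\|u(t+h)-u(t)\|_X\le(1-\ell)\|u(t+h)\|_X+\|\ell u(t+h)-u(t)\|_X\le2(1-\ell)\|u_0\|_X .
\]
We conclude because $1-\ell\le h/((1-m)t)$.\qed

\section{Appendix}

\subsection{Two classical existence theorems}

\begin{theorem}[Brezis--Strauss {\cite[Section 1]{BS}}]\label{thm.BS}
Let $\A$ be linear, densely defined and $m$-accretive in $L^1(\Omega)$, with bounded inverse, and suppose that $\operatorname{ess\,sup}(I+h\A)^{-1}f\le\max\{0,\operatorname{ess\,sup}f\}$ for all $h>0$ and $f\in L^1(\Omega)$. Let $\beta$ be a maximal monotone graph in $\RR\times\RR$ with $0\in\beta(0)$. Then for every $f\in L^1(\Omega)$ there is a unique $\zeta\in\operatorname{dom}(\A)$ such that
\[
T_\beta f:=f-\A\zeta\in\beta(\zeta)\qquad\text{a.e.\ in }\Omega.
\]
The map $T_\beta$ is an order-preserving contraction of $L^1(\Omega)$, and $\|T_\beta f\|_p\le\|f\|_p$ for $1\le p\le\infty$.
\end{theorem}

In our setting the hypothesis on the resolvent follows from (A2), since $(I+h\A)^{-1}=\int_0^\infty e^{-t}e^{-th\A}\rd t$.

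\begin{theorem}[Crandall--Liggett \cite{CL}]\label{thm.CL}
Let $\mathcal B$ be an operator in a Banach space such that $R_h=(I+h\mathcal B)^{-1}$ is an everywhere defined contraction for each $h>0$. For $f\in\overline{\operatorname{dom}(\mathcal B)}$, the limit $S_tf=\lim_{h\to0}R_h^{\lceil t/h\rceil}f$ exists, locally uniformly in $t\ge0$. It defines a strongly continuous semigroup of contractions on $\overline{\operatorname{dom}(\mathcal B)}$.
\end{theorem}

\subsection{Proof of Proposition \ref{prop.sg}}

Powers are extended to negative numbers as odd functions. Let $\mathcal Bv=\A v^m$, defined for those $v\in L^1(\Omega)$ with $v^m\in\operatorname{dom}(\A)$. Its resolvent is $R_hf=hT_\beta(f/h)$, with $\beta(r)=r^{1/m}/h$. By Theorem \ref{thm.BS}, $R_h$ is an order-preserving contraction of $L^1(\Omega)$ which increases no $L^p$ norm. Every bounded $f\ge0$ belongs to $\overline{\operatorname{dom}(\mathcal B)}$, being the limit of $\big((I+\varepsilon\A)^{-1}f^m\big)^{1/m}$ as $\varepsilon\to0$. So Theorem \ref{thm.CL} defines $u(t)=S_tf\ge0$, which is continuous in $L^1(\Omega)$, hence in $X$, and satisfies (a).

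The functions $v_j=R_h^jf$ are uniformly bounded and satisfy $Gv_j+hv_j^m=Gv_{j-1}$. Summing over $1\le j\le n$ with $h=t/n$ and letting $n\to\infty$, we obtain $Gu(t)+\int_0^tu^m\rd\sigma=Gf$. Thus $u$ is a WDS.

By homogeneity, $R_h(\ell f)=\ell R_{\ell^{m-1}h}f$ for $\ell>0$. If $\ell\le1$, it follows from this and (a) that
\[
\ell\,u(\ell^{m-1}\sigma)=S_\sigma(\ell f)\le u(\sigma).
\]
The choice $\ell=(\sigma/t)^{1/(1-m)}$ gives (b). This is the argument of \cite{BC}.

Finally, $b=(C\Phi_1)^{1/m}$ satisfies $b=R_h(b+hC\lambda_1\Phi_1)$. Hence $f\le b$ implies $R_hf\le b$, and (c) follows.\qed

\begin{thebibliography}{99}\small\itemsep1pt

\bibitem{BC} P. B\'enilan, M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BBG} E. Berchio, M. Bonforte, G. Grillo, \emph{Smoothing effects and extinction in finite time for fractional fast diffusions on Riemannian manifolds}, arXiv:2405.17126.

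\bibitem{BE} M. Bonforte, J. Endal, \emph{Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities}, arXiv:2205.06850.

\bibitem{BF} M. Bonforte, A. Figalli, \emph{The Cauchy-Dirichlet problem for the fast diffusion equation on bounded domains}, arXiv:2308.08394.

\bibitem{BII} M. Bonforte, P. Ibarrondo, M. Ispizua, \emph{The Cauchy-Dirichlet problem for singular nonlocal diffusions on bounded domains}, arXiv:2203.12545.

\bibitem{BV1} M. Bonforte, J. L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{BV2} M. Bonforte, J. L. V\'azquez, \emph{Fractional nonlinear degenerate diffusion equations on bounded domains. Part I. Existence, uniqueness and upper bounds}, Nonlinear Anal. 131 (2016), 363--398.

\bibitem{BdPQ} M.-E.-M. Boudaoud, A. de Pablo, F. Quir\'os, \emph{Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects}, arXiv:2609.12703.

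\bibitem{BS} H. Brezis, W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{BT} H. Brezis, R. E. L. Turner, \emph{On a class of superlinear elliptic problems}, Comm. Partial Differential Equations 2 (1977), 601--614.

\bibitem{CH} T. Coulhon, D. Hauer, \emph{Regularisation effects of nonlinear semigroups}, arXiv:1604.08737.

\bibitem{CL} M. G. Crandall, T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

\bibitem{CP} M. G. Crandall, M. Pierre, \emph{Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$}, J. Funct. Anal. 45 (1982), 194--212.

\bibitem{DPQRV} A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J. L. V\'azquez, \emph{A general fractional porous medium equation}, Comm. Pure Appl. Math. 65 (2012), 1242--1284.

\bibitem{FSW} M. Fila, Ph. Souplet, F. B. Weissler, \emph{Linear and nonlinear heat equations in $L^q_\delta$ spaces and universal bounds for global solutions}, Math. Ann. 320 (2001), 87--113.

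\bibitem{HP} M. A. Herrero, M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{LS} H. Lewy, G. Stampacchia, \emph{On the smoothness of superharmonics which solve a minimum problem}, J. Analyse Math. 23 (1970), 227--236.

\bibitem{P} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{RC} J. Ruiz-Cases, \emph{Fractional fast diffusion with initial data a Radon measure}, arXiv:2503.14296.

\bibitem{St} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--257.

\bibitem{Vaz} J. L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford Univ. Press, 2006.

\end{thebibliography}
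\end{document}
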